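\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}

\title{Generation of arbitrary stable wave trains in excitable media\\ by a single localized stimulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations have shown that certain excitable media answer a single stimulus with several traveling pulses. We prove that, in FitzHugh--Nagumo media with two or three components, \emph{every} stable pulse train, fast or slow and of any length, is generated by a one-time stimulus confined to an arbitrarily small interval. One stable pulse with a generic oscillatory tail suffices to obtain exactly $N$ pulses for every $N$. For the classical FitzHugh--Nagumo equations this holds unconditionally in an open set of parameters. The mechanism requires no oscillatory instability: in up to three dimensions, a one-time perturbation of the inhibitor can imitate any local pacing protocol of finite duration. The stimuli are large and finely structured. We show that, in a small enough interval, a large stimulus is necessary and no stimulus of the activator alone can succeed.
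\end{abstract}

An excitable medium normally converts one localized stimulus into at most one pulse in each direction, after which it recovers~\cite{Meron}. The same medium may support many stable bound groups of pulses. Yochelis, Knobloch, Xie, Qu and Garfinkel~\cite{Y08} asked how a group of prescribed type or length can be produced without sustained input. In a three-component model they found numerically that a top-hat perturbation of the activator can create a transient pacemaker, which emits a train of \emph{fast} pulses. The number of pulses is read from a computed table. The coexisting \emph{slow} trains could not be reached with these stimuli, and the effect was attributed to a subcritical finite wavenumber Hopf bifurcation.

Later work connected these trains with homoclinic snaking~\cite{Y15} and explored self-organized pacemakers in three-component media~\cite{Stich}. In two-component models, repeated emission has been traced to an unstable one-dimensional spiral wave, which can be approached by letting a pulse meet a heterogeneity or a bump in the recovery variable~\cite{ER,CL,DL}. These studies are numerical and rely on special solutions found in particular parameter ranges. \emph{To our knowledge, it has not been proved for such a model that stimuli of fixed extent can produce every number of pulses, and no method reaches every stable train.}

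In this Letter we establish both statements. Because the inhibitor does not diffuse, a perturbation of it acts on the activator as a force that decays like $e^{-\kappa t}$. Fine spatial structure allows the cubic nonlinearity to convert this force into forces proportional to $e^{-3\kappa t},e^{-5\kappa t},\dots$, and combinations of these approximate any time course. The stimulated region thus becomes a programmable pacemaker.

Enlarging a set of forces through the nonlinearity is the saturation idea of Agrachev and Sarychev~\cite{AS}, which was applied to polynomial parabolic equations in~\cite{Ner,BDP}. There the time dependence of the force is free and new spatial profiles are generated. Here there is no input after $t=0$, and it is the time profiles that must be generated.

\section{Model Equations}

We use the model of~\cite{Y08}, posed on $\mathbb R^d$ with $d\le3$:
\begin{equation}\label{model}
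\begin{aligned}
\partial_tu&=u-u^3-v+D\nabla^2u,\\
\partial_tv&=\eps_v(u-a_vv-a_ww-a_0),\\
\partial_tw&=\eps_w(u-w)+\nabla^2w .
\end{aligned}
\end{equation}
The constants $D,\eps_v,\eps_w,a_v$ are positive and $a_w,a_0$ are real. All statements and proofs also apply to the classical FitzHugh--Nagumo (FHN) system, obtained by setting $a_w=0$ and deleting $w$.

Let $U_0=(u_0,v_0,w_0)$ be a uniform steady state, $Z=(Z_1,Z_2,Z_3)=(u,v,w)-U_0$, and $\kappa=\eps_va_v$. With $e_j$ the coordinate vectors, eqs.~(\ref{model}) read $\N Z=0$, where
\[
\N Z=\partial_tZ-\cD\nabla^2Z-MZ-n(Z_1)e_1,\qquad n(p)=-3u_0p^2-p^3,
\]
\[
\cD=\operatorname{diag}(D,0,1),\qquad
M=\begin{pmatrix}1-3u_0^2&-1&0\\ \eps_v&-\kappa&-\eps_va_w\\ \eps_w&0&-\eps_w\end{pmatrix}.
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product. For a time interval $I=[t_0,t_1]$, $\|\cdot\|_I$ is the norm of $L^2(I;H^{-1}\times L^2\times H^{-1})$.

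Solutions and comparison functions are taken in the energy class: $Z\in C(I;L^2)$, $Z_1,Z_3\in L^2(I;H^1)$ and $Z_1\in L^4(I\times\mathbb R^d)$. Since $n'\le3u_0^2$, monotone operator theory gives a unique global solution for all $L^2$ data~\cite{Lions}. Testing the difference of two equations with $Z-\tilde Z$ and applying Gronwall's inequality gives
\begin{equation}\label{energy}
\sup_I\|Z-\tilde Z\|\le C\big(\|Z(t_0)-\tilde Z(t_0)\|+\|\N Z-\N\tilde Z\|_I\big).
\end{equation}
The constant depends only on the parameters and on $|I|$, and \emph{not on the size of $Z$ or $\tilde Z$}.

Our stimuli have the form
\begin{equation}\label{stim}
Z(x,0)=-g(x)e_2+Z^0(x),\qquad g\in C_c^\infty(\Omega).
\end{equation}
Here $\Omega$ is a prescribed ball of radius $\rho$ centered at the origin, and $Z^0$ is an arbitrary small error in all the fields.

\section{Uniform and Nonuniform Solutions}

When discussing pulses we take $d=1$ and assume that $U_0$ is linearly stable: for every real $k$, the eigenvalues of $M-k^2\cD$ have negative real parts. A \emph{pulse train} is a nonzero solution $Z=\Phi(\xi)$, $\xi=x-ct$, with $c>0$ and $\Phi(\pm\infty)=0$. It may have any number of crests. The polynomial
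\[
P(z)=\det(\cD z^2+cz+M)
\]
has no imaginary roots, so $\Phi$ and its derivatives decay exponentially. Put
\[
L_0=\cD\partial_\xi^2+c\partial_\xi+M,\qquad L=L_0+B,\qquad B=n'(\Phi_1)e_1e_1^T .
\]
We call $\Phi$ \emph{stable} if $0$ is an algebraically simple eigenvalue of $L$ and the rest of the spectrum lies in a half-plane $\re\lambda\le-\gamma_0<0$. Let $\Psi$ be the exponentially decaying adjoint null vector with $\langle\Psi,\Phi'\rangle=1$. Then, for some $\gamma>0$,
\begin{equation}\label{lin}
\|e^{tL_0}y\|\le Ce^{-\gamma t}\|y\|,\qquad
\|e^{tL}y-\langle\Psi,y\rangle\Phi'\|\le Ce^{-\gamma t}\|y\|.
\end{equation}
These bounds are standard (cf.~\cite{GLS}). The first follows by Fourier transform, since the symmetric part of $M-k^2\cD$ is at most $-\kappa/2$ for large $k$. For the second, $Be^{tL_0}$ is compact for $t>0$, because the first component is smoothed and $B$ decays. Hence $e^{tL}-e^{tL_0}$ is compact, and the spectral decomposition of quasi-compact semigroups applies~\cite[Sect.~V.3]{EN}.

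Suppose next that the roots of $P$ nearest the imaginary axis are a simple pair $\nu=\mu+i\omega$ and $\bar\nu$, with $\mu,\omega>0$, and that all other roots have $|\re z|>\mu$. This is the Shil'nikov configuration. Standard asymptotics near a hyperbolic equilibrium give, for small $\beta>0$ and some $b\in\mathbb C$,
\begin{equation}\label{tail}
\begin{gathered}
|\Phi|+|\Psi|\le Ce^{-\mu|\xi|},\qquad |\Phi|\le Ce^{-(\mu+\beta)\xi},\\
|\Phi_1-\re(be^{\nu\xi})|\le Ce^{(\mu+\beta)\xi},
\end{gathered}
\end{equation}
for all real $\xi$. We say that $\Phi$ has a \emph{generic oscillatory tail} if, in addition,
\[
b\ne0\qquad\text{and}\qquad \tilde b:=\int\Psi_1\,n'(\Phi_1)\,e^{\nu\xi}\,d\xi\ne0 .
\]

\section{Generation of Pulse Trains}

In this section $\Omega=(-\rho,\rho)$. We say that $Z$ \emph{emits $S(x,t)$ with accuracy $\delta$} if
\[
\|Z(t)\|_{L^2(-\infty,-\rho)}+\|Z(t)-S(t)\|_{L^2(\rho,\infty)}\le\delta\qquad\text{for all }t\ge0 .
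\]
For small $\delta$ this excludes additional pulses, in either direction and at any time.

\begin{theorem}\label{T1}
Let $\Phi$ be any stable pulse train and let $\rho,\delta>0$. There are $g\in C_c^\infty(\Omega)$ and $\eta>0$ with the following property. Whenever $\|Z^0\|\le\eta$, the solution with stimulus~(\ref{stim}) emits a translate $S=\Phi(x-ct-a_\infty)$ with accuracy $\delta$, and $\|Z(t)-S(t)\|\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\Phi$ be stable with a generic oscillatory tail, and let $N\ge2$ and $\rho,\delta>0$. For all sufficiently large $\ell_*$ in an arithmetic progression of step $2\pi/\omega$, there are $g\in C_c^\infty(\Omega)$ and $\eta>0$ with the following property. Whenever $\|Z^0\|\le\eta$, the solution emits
\[
S=\sum_{j=1}^N\Phi(x-x_j(t)),\qquad x_j(t)\to\infty,\qquad |x_{j-1}(t)-x_j(t)-\ell_*|\le\delta,
\]
with accuracy $\delta$, and $\limsup_{t\to\infty}\|Z(t)-S(t)\|\le\delta$.
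\end{theorem}

\begin{corollary}\label{C1}
There is a nonempty open set of parameters of the classical FHN system for which the following holds. For every $N\ge1$ and every $\rho>0$, some one-time stimulus supported in $(-\rho,\rho)$ generates exactly $N$ pulses, in the sense of Theorems~\ref{T1} and~\ref{T2}. The parameters do not depend on $N$ or $\rho$.
\end{corollary}

At late times the activator is also close to $S_1$ pointwise. Indeed, testing the first equation with $-\partial_x^2Z_1$ gives $\frac{d}{dt}\|\partial_xZ_1\|^2\le-\|\partial_xZ_1\|^2+C\|Z\|^2$. Thus $\partial_xZ_1$ is eventually bounded in $L^2$, and $\|Z_1-S_1\|_\infty\le C\|Z-S\|^{1/2}$.

\subsection{Programming a transient pacemaker}

This subsection holds for $d\le3$ and requires no stability assumption. Set
\[
A(\zeta)=\partial_t\zeta-D\nabla^2\zeta+\zeta^3,\qquad [f]_X=\sup_{t\ge0}e^{\kappa t}\|f(t)\|_X .
\]
Let $V_k$ be the span of the functions $e^{-j\kappa t}$ with $j$ odd and $1\le j\le3^k$. Let $E_k$ consist of the finite sums of products $\varphi(x)\theta(t)$ with $\varphi\in C_c^\infty(\Omega)$ and $\theta\in V_k$, and let $E_\infty=\bigcup_kE_k$.

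\begin{lemma}\label{sat}
Let $h:[0,\infty)\to L^2(\Omega)$ be continuous and vanish for large $t$. For every $\eta>0$ there are $\zeta\in E_\infty$ and $g\in C_c^\infty(\Omega)$ such that
\begin{equation}\label{red}
[\zeta]_{L^{5/2}}\le\eta,\qquad [A(\zeta)+h-ge^{-\kappa t}]_{H^{-1}}\le\eta .
\end{equation}
\end{lemma}

\begin{proof}
Call a function $h$ \emph{reducible} if~(\ref{red}) can be achieved for every $\eta$. The reducible functions are closed under limits in $[\cdot]_{H^{-1}}$. They include $E_0$, for which we take $\zeta=0$.

\emph{Sums.} For $d\le3$ we have $H^1\subset L^5$, hence $L^{5/4}\subset H^{-1}$. Since $\Omega$ is bounded, for each fixed $\zeta_1\in E_\infty$,
\begin{equation}\label{cross}
[A(\zeta_1+\zeta_2)-A(\zeta_1)-A(\zeta_2)]_{H^{-1}}\le C(\zeta_1)\big([\zeta_2]_{L^{5/2}}+[\zeta_2]_{L^{5/2}}^2\big).
\end{equation}
Given two reducible functions, choose $\zeta_1$ for the first. Then choose $\zeta_2$ for the second, with a tolerance so small that~(\ref{cross}) is negligible. This shows that their sum is reducible.

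\emph{Cubes.} Suppose that all of $E_k$ is reducible, and let $f\in C_c^\infty(\Omega)$ and $\theta\in V_k$. We show that $f\theta^3$ is reducible.

Choose $f_1\in C_c^\infty(\Omega)$ with $f_1^3$ uniformly close to $f$. Next choose a smooth $1$-periodic function $\Pi\ge0$ with $\int_0^1\Pi^3=1$ and $\int_0^1\Pi^{5/2}$ small. A spike of width $s$ and height of order $s^{-1/3}$ will do, since the second integral is then $O(s^{1/6})$. Put $\varphi=-f_1(x)\Pi(mx_1)$, where $x_1$ is the first coordinate. As $m\to\infty$, $\varphi^3\to-f_1^3$ weakly in $L^2(\Omega)$, hence strongly in $H^{-1}$, while
\[
\int|\varphi|^{5/2}\to\int_0^1\Pi^{5/2}\int|f_1|^{5/2}.
\]
We can therefore make both $\|\varphi\|_{L^{5/2}}$ and $\|\varphi^3+f\|_{H^{-1}}$ as small as we wish.

Let $\zeta_1=\varphi\theta$. The function $F=\varphi\theta'-D\theta\nabla^2\varphi$ may be large, but it lies in $E_k$ and is therefore reducible. Choose $(\zeta_2,g)$ for $F$. Then
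\[
A(\zeta_1)+A(\zeta_2)+f\theta^3-ge^{-\kappa t}=(\varphi^3+f)\theta^3+\big(A(\zeta_2)+F-ge^{-\kappa t}\big).
\]
By~(\ref{cross}), the pair $(\zeta_1+\zeta_2,g)$ satisfies~(\ref{red}) for $f\theta^3$ once the tolerance for $\zeta_2$ is small enough.

\emph{Induction.} The space $V_{k+1}$ is spanned by $V_k$ and the triple products of its elements. Moreover,
\[
24\,\theta_1\theta_2\theta_3=\sum_{s,s'=\pm1}ss'(\theta_1+s\theta_2+s'\theta_3)^3 .
\]
The two previous steps show that $E_{k+1}$ is reducible, and hence so is $E_\infty$.

\emph{Density.} As a function of $s=e^{-2\kappa t}$, $e^{\kappa t}h$ extends continuously to $[0,1]$ with values in $L^2(\Omega)$. By the Weierstrass theorem it is a uniform limit of polynomials in $s$ with coefficients in $C_c^\infty(\Omega)$. Thus $h$ is a limit of elements of $E_\infty$ in $[\cdot]_{H^{-1}}$.
\end{proof}

Given $h$ and $\eta\le1$, take $\zeta$ and $g$ from Lemma~\ref{sat}. Let $Z$ solve $\N Z=0$ with stimulus~(\ref{stim}) and $\|Z^0\|\le\eta$, and define
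\begin{equation}\label{Y}
Y=Z+ge^{-\kappa t}e_2-\zeta e_1 .
\end{equation}
Then $\|Y(0)\|\le C\eta$. The difference $Z-Y$ is supported in $\Omega$ and tends to zero as $t\to\infty$. The next lemma says that $Y$ behaves as if it were driven by $h$.

\begin{lemma}\label{shadow}
For every $I=[t_0,t_1]$ and every comparison function $R$ with $R_1\in L^4(I;L^\infty)$,
\begin{equation}\label{sh}
\sup_I\|Y-R\|\le C\big(\|Y(t_0)-R(t_0)\|+\|\N R-he_1\|_I\big)+C_R\,\eta e^{-\kappa t_0},
\end{equation}
where $C_R=C(1+\|R_1\|^2_{L^4(I;L^\infty)})$. The constant $C$ depends only on the parameters, $\Omega$ and $|I|$.
\end{lemma}

\begin{proof}
Since $Me_2=-e_1-\kappa e_2$, we have
\begin{equation}\label{force}
\N(Y+\zeta e_1)=\N(Z+ge^{-\kappa t}e_2)=ge^{-\kappa t}e_1 .
\end{equation}
Expanding the cubic gives
\begin{align*}
\N(R+\zeta e_1)-\N(Y+\zeta e_1)={}&\N R-he_1+\big(A(\zeta)+h-ge^{-\kappa t}\big)e_1\\
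&+\big(3(u_0+R_1)\zeta^2-n'(R_1)\zeta\big)e_1-\zeta Me_1 .
\end{align*}
By~(\ref{red}), $\zeta$ is $O(\eta e^{-\kappa t})$ in $L^2$ and $\zeta^2$ is $O(\eta e^{-\kappa t})$ in $L^{5/4}$. Hence all terms after $\N R-he_1$ are bounded by $C(1+\|R_1(t)\|_\infty^2)\eta e^{-\kappa t}$ in $H^{-1}\times L^2\times H^{-1}$. Now apply~(\ref{energy}) to $R+\zeta e_1$ and $Y+\zeta e_1$.
\end{proof}

Any exact solution also satisfies~(\ref{sh}), with $h=0$ and $\eta=0$.

\subsection{Launching a wave}

We now find a force in $\Omega$ that imitates a wave arriving from the left. The force is read off from the desired trajectory, a familiar device in control theory (see, e.g.,~\cite{Lober}).

\begin{lemma}\label{launch}
Let $\N W=0$, with $W(0)$ smooth and compactly supported in $(-\infty,-\rho)$. There is a smooth function $R$ such that $R(0)=0$, $R=0$ for $x\le-\rho$, $R=W$ for $x\ge\rho$, and
\begin{equation}\label{RW}
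\limsup_{t\to\infty}\|R-W\|\le C_\rho\limsup_{t\to\infty}\|W\|_{L^2(-\infty,\rho)} .
\end{equation}
Moreover, for any $T,\delta'>0$ we can choose $h$, vanishing for $t\ge T$, and an arbitrarily small $\eta$, so that $\|Y-R\|\le\delta'$ on $[0,T]$.
\end{lemma}

\begin{proof}
The solution $W$ is smooth because its data are. Let $\chi$ be smooth, equal to $0$ for $x\le-\rho/2$ and to $1$ for $x\ge\rho/2$. Put $Q=-(2\chi'\partial_xW_3+\chi''W_3)/\eps_w$ and
\[
R=\chi W+Qe_1+\eps_ve_2\int_0^te^{-\kappa(t-s)}Q(s)\,ds .
\]
For the two-component system take $Q=0$. Substitution shows that the second and third components of $\N R$ vanish. Hence $\N R=h_0e_1$, with $h_0$ smooth and supported in $|x|\le\rho/2$.

The interior estimate for the linear heat equation satisfied by $W_3$ gives
\[
\|Q(t)\|\le C_\rho\sup_{t-1\le s\le t}\|W(s)\|_{L^2(\Omega)},
\]
and~(\ref{RW}) follows. Finally, cut $h_0$ off continuously just before time $T$ to obtain $h$, and apply~(\ref{sh}) on $[0,T]$.
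\end{proof}

\subsection{Persistence of the emitted pulses}

It remains to control $Y$ for $t\ge T$. We use the weak interaction method~\cite{EMS,Ei,San}, in a discrete-time form that tolerates the error in~(\ref{sh}).

Work in the comoving frame, with $\Phi$ stable and $N\ge1$ fixed. For positions $a_1>\dots>a_N$, let $\ell_j=a_{j-1}-a_j$ and $\ell=\min_j\ell_j$, with $\ell=\infty$ if $N=1$. Write $\Phi^j,\Psi^j,L_j,B_j$ for the translates by $a_j$, and $\phi_j=\Phi^j_1$. Define
\[
S_a=\sum_j\Phi^j,\qquad J_a=-\N S_a=\Big(n\Big(\sum_j\phi_j\Big)-\sum_jn(\phi_j)\Big)e_1 .
\]
Below, $\beta>0$ is a sufficiently small constant.

Call $S_a+y$ \emph{normalized} if $\langle\Psi^j,y\rangle=0$ for all $j$. We have $\langle\Psi^i,\partial_\xi\Phi^j\rangle=\delta_{ij}+O(e^{-\beta\ell})$. So, by the implicit function theorem, for large $\ell$ and small $\|f\|$ any state $S_a+f$ has a normalized form $S_{a'}+y'$ with
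\begin{equation}\label{ift}
\|y'\|\le C_1\|f\|,\qquad a_j'-a_j=-\langle\Psi^j,f\rangle+O\big(e^{-\beta\ell}\|f\|+\|f\|^2\big).
\end{equation}

\begin{lemma}\label{step}
There is $\tau>0$ with the following property. Let $h=0$ for $t\ge t_0$, and let $Y(t_0)=S_a+y$ be normalized. Suppose that $\ell$ is large, and that $m=\|y\|+\|J_a\|$ and $\eta_0=\eta e^{-\kappa t_0}$ are small. Then $\|Y-S_a\|\le C(m+\eta_0)$ on $[t_0,t_0+\tau]$, and $Y(t_0+\tau)$ has a normalized form $S_{a'}+y'$ with
\begin{align}
\|y'\|&\le\tfrac12\|y\|+C(\|J_a\|+\eta_0),\label{s1}\\
a_j'-a_j&=-\tau\langle\Psi^j,J_a\rangle+O(me^{-\beta\ell}+m^2+\eta_0).\label{s2}
\end{align}
\end{lemma}

\begin{proof}
Let $L_a$ be the linearization about $S_a$. It differs from $L_0+\sum_jB_j$ by a multiplication operator of norm $O(e^{-\beta\ell})$.

The function $z^j=e^{tL_j}y-e^{tL_0}y$ solves $(\partial_t-L_0)z^j=B_je^{tL_j}y$ with $z^j(0)=0$. The source is exponentially localized at $a_j$, so a weighted energy estimate gives $\|\cosh(\beta(\xi-a_j))z^j\|\le C_\tau\|y\|$ for $t\le\tau$. The function $\hat y=e^{tL_0}y+\sum_jz^j$ therefore satisfies
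\[
\Big(\partial_t-L_0-\sum_iB_i\Big)\hat y=-\sum_{i\ne j}B_iz^j=O(e^{-\beta\ell}\|y\|).
\]
Since $\hat y=\sum_je^{tL_j}y-(N-1)e^{tL_0}y$, eq.~(\ref{lin}) yields
\[
\|e^{\tau L_a}y\|\le\big((2N-1)Ce^{-\gamma\tau}+C_\tau e^{-\beta\ell}\big)\|y\| .
\]
Fix $\tau$, and then a lower bound for $\ell$, so that the right side is at most $\|y\|/(4C_1)$.

Now let $\partial_tz=L_az+J_a$ with $z(t_0)=y$, and put $R=S_a+z$. The energy estimate and the inequality $\|z_1\|_\infty^2\le\|z_1\|\,\|\partial_\xi z_1\|$ bound both $\sup\|z\|$ and $\|z_1\|_{L^4L^\infty}$ by $Cm$ on $I=[t_0,t_0+\tau]$. Also
\[
\N R=\big(3(u_0+S_{a,1})z_1^2+z_1^3\big)e_1 ,
\]
so $\|\N R\|_I\le Cm^2$, because $L^1\subset H^{-1}$. By~(\ref{sh}), $Y=S_a+z+O(m^2+\eta_0)$ on $I$. Together with~(\ref{ift}), this gives~(\ref{s1}).

Finally, $\|L_a^*\Psi^j\|=\|(L_a-L_j)^*\Psi^j\|=O(e^{-\beta\ell})$. Hence
\[
\langle\Psi^j,z(t_0+\tau)\rangle=\tau\langle\Psi^j,J_a\rangle+O(me^{-\beta\ell}),
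\]
and~(\ref{ift}) gives~(\ref{s2}).
\end{proof}

\subsection{Slow and fast pulse trains}

\begin{proof}[Proof of Theorem~\ref{T1}]
Treat the whole train as one object, so that $N=1$ and $J_a=0$. Suppose that at some time, after which $h=0$, $Y$ is within a small distance $\delta'$ of a translate of $\Phi$, and that $\eta\le\delta'$. Iterating~(\ref{s1}) gives $\sum_k\|y_k\|\le C\delta'$ for the successive remainders. By~(\ref{s2}) the positions converge, with total drift $O(\delta')$. So $Y$ stays within $C\delta'$ of that translate and converges to a nearby one. The same holds for exact solutions.

Choose $W(0)$ as in Lemma~\ref{launch}, within $\delta'$ of a translate of $\Phi$ placed far to the left. Then $W$ converges to a train moving to the right, and the right side of~(\ref{RW}) vanishes. Choose $T$ so that $\|R-W\|$ and $\|W\|_{L^2(-\infty,\rho)}$ are at most $\delta'$ for $t\ge T$. Then choose $h$ and $\eta\le\delta'$ by Lemma~\ref{launch}.

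Now $Y(T)$ is within $C\delta'$ of a translate of $\Phi$, and the first paragraph applies for $t\ge T$. For $t\le T$, $Y$ is within $\delta'$ of $R$, which equals $0$ to the left of $\Omega$ and $W$ to the right. Since $Z=Y$ outside $\Omega$ and $\|Z-Y\|\to0$, the theorem follows for small $\delta'$.
\end{proof}

The proof uses neither the speed of the train nor its number of crests. In~\cite{Y08} both slow and fast trains were found numerically to be stable, for $a_w=0.5$, $\eps_v=0.2$, $\eps_w=1$, $a_0=-0.1$ and $D=0.005$. Granted that stability on the line, Theorem~\ref{T1} generates each of them. This includes the slow trains in the bistable range, where the activator stimuli of~\cite{Y08} select fast ones.

\subsection{Pulse trains of any length}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{The interaction.} Every monomial in $J_a$ contains two different factors $\phi_i,\phi_k$. If $a_i-a_k=s>0$, then $|\phi_i\phi_k|\le Ce^{-\mu s}e^{\mu(\xi-a_k)}|\phi_k|$. By~(\ref{tail}), it follows that $\|J_a\|\le Ce^{-\mu\ell}$.

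For fixed $j$, put $\sigma=\sum_{i\ne j}\phi_i$. The first component of $J_a$ equals
\[
n'(\phi_j)\sigma-3\phi_j\sigma^2+\Big(n(\sigma)-\sum_{i\ne j}n(\phi_i)\Big).
\]
After multiplication by $\Psi^j_1$, the second term contains two pairs of factors with different centers. Each monomial of the third contains three different centers. By the first bound in~(\ref{tail}), both terms contribute $O(\ell e^{-2\mu\ell})$ to $\langle\Psi^j,J_a\rangle$.

For the first term, note that $|\Psi_1n'(\Phi_1)|\le Ce^{-2\mu|\xi|}$ and use the other two bounds in~(\ref{tail}), with $\beta<\mu$. A pulse at distance $s$ behind pulse $j$ contributes $O(e^{-(\mu+\beta)s})$. A pulse at distance $s$ ahead contributes $\re(b\tilde be^{-\nu s})+O(e^{-(\mu+\beta)s})$. Hence
\begin{equation}\label{G}
-\langle\Psi^j,J_a\rangle=G(\ell_j)+O(e^{-(\mu+\beta)\ell}),\qquad G(s)=-\re(b\tilde be^{-\nu s}),
\end{equation}
where the term $G(\ell_j)$ is absent for $j=1$.

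\emph{A trapping region.} The zeros of $G$ at which $G'>0$ form a progression of step $2\pi/\omega$. Let $\ell_*$ be one of them. Put $E=e^{-\mu\ell_*}$, $\lambda=G'(\ell_*)=|b\tilde b|\omega E$, $s_j=\ell_j-\ell_*$ for $j\ge2$, and $s_1=0$. Let $\mathcal T(\vartheta,K)$ be the set of normalized states with
\[
\|y\|\le KE,\qquad |s_j|\le(j-1)\vartheta\quad(j=2,\dots,N).
\]
We claim that the step of Lemma~\ref{step} preserves this set, provided that $\vartheta\le\vartheta_0$, $K\ge K_0$, $\eta\le E^2$, and $\ell_*$ is large depending on $\vartheta$ and $K$.

The bound on $y$ is preserved by~(\ref{s1}). Equations~(\ref{s2}) and~(\ref{G}) give
\[
s_j'=(1-\tau\lambda)s_j+\tau\lambda s_{j-1}+O(\lambda\vartheta^2)+o(E)\qquad(\ell_*\to\infty).
\]
Since $0<\tau\lambda<1$, the first two terms together have modulus at most $(j-1)\vartheta-\tau\lambda\vartheta$. The margin $\tau\lambda\vartheta$ exceeds the errors when $\vartheta_0$ is small and $\ell_*$ is large. This proves the claim. Each $a_j$ changes by $O(E)$ per step, so the laboratory positions $x_j=ct+a_j$ advance at every step and tend to infinity.

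\emph{Entering the region.} Fix $\vartheta$ with $2\vartheta\le\vartheta_0$ and $2N\vartheta\le\delta$. Take $W(0)\in\mathcal T(\vartheta,K_0)$, smooth and compactly supported in $(-\infty,-\rho)$. Then $W$ stays within $O(E)$ of an advancing $N$-pulse configuration, so the right side of~(\ref{RW}) is $O(E)$.

Let $T$ be a large multiple of $\tau$, and apply Lemma~\ref{launch} with $\delta'=E$ and $\eta\le E^2$. This gives $\|Y(T)-W(T)\|\le CE$. By~(\ref{ift}), $Y(T)\in\mathcal T(2\vartheta,K_1)$ for some $K_1\ge K_0$ independent of $\ell_*$. For large $\ell_*$ this set is also preserved. Define $S$ by the positions of $W$ for $t<T$ and by those of $Y$ for $t\ge T$. All errors in the theorem are then $O(E)$, and so are less than $\delta$ for large $\ell_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
An affine change of the fields and a rescaling of time bring
\[
\partial_tu=\partial_x^2u+u(u-\alpha)(1-u)-v,\qquad \partial_tv=\eps(u-\Gamma v)
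\]
to the two-component form of~(\ref{model}). Its rest state is linearly stable for $\alpha,\eps,\Gamma>0$.

We use the following result of Carter and Sandstede~\cite{CS} (existence) and Carter, de Rijk and Sandstede~\cite{CRS} (stability). Fix $0<\Gamma<4$ and a sufficiently large $K$. For small $\alpha,\eps>0$ with $\eps<K\alpha^2$ there is a pulse with speed $c=\sqrt2(\frac12-\alpha)+O(\eps)$. Its spectrum consists of a simple eigenvalue at $0$ and a set in $\re\lambda\le-b_0\eps$, with $b_0>0$. To the right of the essential spectrum, eigenfunctions decay exponentially, so this pulse is stable in our sense. We take $\alpha^2<\eps<K\alpha^2$ and check that its tail is generic and oscillatory. Both properties are open, and the remaining two coefficients of~(\ref{model}) are changed only by rescaling space and the parameters $(\alpha,\eps,\Gamma)$.

Here $P(z)=(z^2+cz-\alpha)(cz-\eps\Gamma)+\eps$. For bounded $y$ and $\eps\to0$,
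\[
\eps^{-1}P(\sqrt\eps\,y)=c^2y^2-c(\alpha/\sqrt\eps)\,y+1+o(1).
\]
The quadratic has discriminant at most $-3c^2$, so $P$ has a nonreal pair of roots $\nu,\bar\nu$, with real part $\mu$, and a real root $z_-$. The coefficients of $P$ give
\[
z_-|\nu|^2<0,\qquad |\nu|^2+2\mu z_-<0,\qquad z_-+2\mu<0 .
\]
Hence $\mu>0$ and $z_-<-2\mu$, as required for~(\ref{tail}).

The vector $X=(\Phi_1,\Phi_1',\Phi_2)$ solves a first-order linear system with exponents $\nu,\bar\nu,z_-$ and a source proportional to $n(\Phi_1)=O(e^{-2\mu|\xi|})$. The eigenvector for $\nu$ has nonzero first entry. So if $b=0$, variation of constants gives $X=O(e^{2\mu\xi})$ as $\xi\to-\infty$. But the source is also $o(|X|)$ there, and no exponent has real part above $\mu$. Gronwall's inequality then gives $|X(0)|\le Ce^{3\mu|\xi|/2}|X(\xi)|\to0$, a contradiction.

Similarly, $(\Psi_1,\Psi_1',\Psi_2)$ solves a system with exponents $-\nu,-\bar\nu,-z_-$ and a source proportional to $\Psi_1n'(\Phi_1)=O(e^{-2\mu|\xi|})$. Its component along $-\nu$ is a multiple of
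\[
e^{-\nu\xi}\int_{-\infty}^\xi e^{\nu s}\,\Psi_1n'(\Phi_1)\,ds .
\]
If $\tilde b=0$, all three components are $O(e^{-2\mu\xi})$ as $\xi\to+\infty$, and the same Gronwall argument forces $\Psi=0$. Thus $b\tilde b\ne0$, and Theorems~\ref{T1} and~\ref{T2} apply.
\end{proof}

\section{Activator and Inhibitor Stimuli}

Our stimuli differ from those of~\cite{Y08} in that they act on the inhibitor and are large. For small $\rho$ neither feature can be avoided by using the activator instead, or by weakening the stimulus.

\begin{proposition}\label{P1}
Let $d=1$ and let $U_0$ be linearly stable. There are $\rho_0,m_0>0$ such that $\|Z(t)\|\to0$ in each of the following cases:
\begin{itemize}
\item[(i)] $Z(0)=p^0e_1$, with $p^0$ bounded, of any amplitude, and supported in $(-\rho,\rho)$ with $\rho\le\rho_0$;
\item[(ii)] $Z(0)=-ge_2$, with $g\in L^2$ and $\|g\|_{L^1}\le m_0$.
\end{itemize}
\end{proposition}

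\begin{proof}
The proof of~(\ref{s1}), with $S_a=0$ and $L_a=L_0$, shows that data small in $L^2$ decay. It also allows a force that is small in $H^{-1}$ and decays exponentially. By~(\ref{force}) and $L^1\subset H^{-1}$, this proves (ii).

For (i) we adapt the removable singularity argument of Brezis and Friedman~\cite{BF}. With $p=Z_1$, Kato's inequality gives
\[
\partial_t|p|\le D\partial_x^2|p|-\tfrac12|p|^3+C|p|+|Z_2| .
\]
The linear equations for $Z_2,Z_3$ give $\|(Z_2,Z_3)(t)\|_{L^q}\le C\int_0^t\|p\|_{L^q}$ for $q=1,\infty$ and $t\le1$. While $\|Z_2\|_\infty\le1$, the function $t^{-1/2}+C'$ is a supersolution for large $C'$, and this in turn yields $\|Z_2\|_\infty\le C\sqrt t$. Therefore $|Z|\le Ct^{-1/2}$ on an interval $(0,t_*]$, with $C$ and $t_*$ independent of $p^0$.

Put $r=x^2+t$ and $\Lambda=\log(1/\rho)\ge1$. Let $\varphi$ be a fixed smooth step function of $\Lambda^{-1}\log(r/\rho^2)$, equal to $0$ for $r\le\rho^2$ and to $1$ for $r\ge\rho$. On the region $\rho^2\le r\le\rho$, Young's inequality gives
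\[
|p|\big(|\partial_t\varphi^3|+D|\partial_x^2\varphi^3|\big)\le\frac{C|p|\varphi}{\Lambda r}\le\tfrac12|p|^3\varphi^3+C(\Lambda r)^{-3/2}.
\]
The integral of $r^{-3/2}$ over this region, with $t>0$, equals $2\Lambda$.

Test Kato's inequality with $\varphi^3$, which vanishes on the support of $p^0$ at $t=0$. Where $\varphi\ne1$ we have $|x|\le\sqrt\rho$, and there we use the bound $|p|\le Ct^{-1/2}$. The result is
\[
\|p(t)\|_{L^1}\le C\Lambda^{-1/2}+C\sqrt{\rho/t}+C\int_0^t\|p\|_{L^1}.
\]
By Gronwall's inequality, $\|Z(t_*)\|^2\le\|Z(t_*)\|_\infty\|Z(t_*)\|_{L^1}\to0$ as $\rho\to0$, uniformly in $p^0$. Hence the solution decays.
\end{proof}

\section{Generation of Waves in Two and Three Dimensions}

Lemmas~\ref{sat} and~\ref{shadow} give a general principle, with no hypothesis on stability. It applies in particular at the parameter values of~\cite{Y08}.

\begin{theorem}\label{T3}
Let $d\le3$, $T,\delta>0$ and $h_0\in L^2(\Omega\times(0,T))$. Let $R$ be the response of the resting medium to the pacing protocol $h_0$, so that $\N R=h_0e_1$ and $R(0)=0$. There are $g\in C_c^\infty(\Omega)$ and $\eta>0$ such that, whenever $\|Z^0\|\le\eta$, the unforced solution with stimulus~(\ref{stim}) satisfies
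\[
\sup_{0\le t\le T}\|Z(t)+ge^{-\kappa t}e_2-R(t)\|\le\delta .
\]
\end{theorem}

\begin{proof}
Testing the first equation with $-\nabla^2R_1$ and using $n'\le3u_0^2$ shows that $R_1\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. Since $\|f\|_\infty^2\le C\|f\|_{H^1}\|f\|_{H^2}$ for $d\le3$, we have $R_1\in L^4(0,T;L^\infty)$. Approximate $h_0$ in $L^2(\Omega\times(0,T))$ by a function $h$ as in Lemma~\ref{sat}. Then apply~(\ref{sh}) and~(\ref{Y}) with $\eta$ small.
\end{proof}

Thus $u$ and $w$ follow the paced solution everywhere, and $v$ follows it outside $\Omega$. Any finite train of target waves that pacing in $\Omega$ can produce, with whatever number and timing of waves, is reproduced on any prescribed time interval by one stimulus.

\section{Conclusions}

We have proved that the model of~\cite{Y08} can generate each of its stable pulse trains from a one-time stimulus of arbitrarily small extent. The outcome is unchanged by sufficiently small errors in all the initial fields. For the classical FHN system we obtained every number of pulses at fixed parameter values. When the inhibitor can be stimulated, therefore, neither a third component nor a finite wavenumber Hopf bifurcation is needed.

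The results have three limitations. First, at the parameter values of~\cite{Y08} the existence and stability of the trains are known only numerically, and they enter Theorems~\ref{T1} and~\ref{T2} as hypotheses. Corollary~\ref{C1} and Theorem~\ref{T3} require no numerical input. Second, the construction of $g$ takes finitely many steps, but we have no useful upper bound on its amplitude or fineness, and the tolerance $\eta$ is absolute rather than relative to $g$. Third, we have not shown that the moderate top-hat stimuli of~\cite{Y08} produce every $N$. That question remains open, as does the least amplitude needed to generate $N$ pulses from a given interval.

\end{document}
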